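# Gaussian bounds and improved fractal Weyl bounds for damped waves on Anosov manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a compact Anosov manifold, we show that the decay rates of damped waves of frequency λ concentrate at the central limit scale $(\log\lambda)^{-1/2}$. At that scale they are dominated in convex order by a Gaussian, whose variance involves the Lyapunov exponent of Liouville measure. This improves the range, prefactor, exponential rate and spectral window in a theorem of Gong. In constant curvature we also lower Anantharaman's fractal Weyl exponent at every fixed deviation from the mean.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$ whose geodesic flow $\varphi^t$ on $S^*M$ is Anosov. Let $X$ be its generator and $\mu$ the Liouville probability measure. We study
$$\mathcal P_h(\omega)=-h^2\Delta-\omega^2+2ihQ(\omega):H^2(M)\to L^2(M).$$
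Here $Q(\omega)$ is a bounded holomorphic family of semiclassical pseudodifferential operators of order one, defined in a fixed small neighbourhood of $\omega=1$. We assume that the real part of the principal symbol of $Q(1)$ restricts to an $h$-independent function $q$ on $S^*M$. Put $\bar q=\int q\,d\mu$ and $L=\log(1/h)$.

Write the eigenvalues, with algebraic multiplicity, as
$$\omega_j=1+h\zeta_j,\qquad \zeta_j=x_j+i(\bar q+y_j).$$
We fix $C_0$ and consider only those with $|x_j|\le C_0$. Elliptic regularity and the imaginary part of $\langle\mathcal P_hu,u\rangle=0$ give $|y_j|\le C_1$.

The damped wave problem $(-\Delta-\tau^2-2ia\tau)u=0$, with $a\in C^\infty(M;\mathbb R)$, is the case $Q=-\omega a$, $\tau=h^{-1}+\zeta$. The operators $P+ihQ(z)-z$ of [An, Go] are also covered. Set $z=\omega^2/2$ and absorb the lower order part of $P$ into $Q$; then $\operatorname{Im}z/h=\operatorname{Im}\zeta+O(h)$.

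Define
$$\langle q\rangle_T=\frac1T\int_{-T/2}^{T/2}q\circ\varphi^t\,dt,\qquad \sigma^2=\lim_{T\to\infty}T\int(\langle q\rangle_T-\bar q)^2d\mu,$$
$$\Lambda=\lim_{t\to\infty}\frac1t\sup_{S^*M}\log\|d\varphi^t\|,\qquad \chi=\lim_{t\to\infty}\frac1t\int\log\|d\varphi^t\|\,d\mu .$$
Thus $\chi\le\Lambda$ is the top Lyapunov exponent of $\mu$. We use the convention $1/0=\infty$.

### Previous results

Sjöstrand [Sj] proved that $\#\{j:|y_j|\ge w\}=o(h^{1-d})$ for fixed $w>0$. For shrinking $w$, the best bound I know is Gong's [Go, Theorem 1.3]. If $w\to0$ and $w^2L\to\infty$, then
$$\#\{j:|y_j|\ge w\}=O\big(w^{-2}h^{1-d}e^{-cw^2L}\big)\qquad\text{for }c<\frac1{2\Lambda\sigma^2}.\tag{1.1}$$
This beats the Weyl bound $O(h^{1-d})$ only when $w\gtrsim\sqrt{\log L/L}$. Schenck [Sc1] had earlier proved concentration at width $L^{-1/2+\varepsilon}$ for damped quantum maps.

For fixed deviations, Anantharaman [An] proved a power saving. In curvature $-1$, let
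$$\mathcal H(\alpha)=\sup\Big\{h_{KS}(\nu):\ \nu\text{ an invariant probability measure},\ \int q\,d\nu=\alpha\Big\}.$$
This function is continuous and strictly concave on its domain $[q_-,q_+]$, with maximum $d-1$ at $\bar q$. Her bound is
$$\#\{j:\operatorname{Im}\zeta_j\ge\alpha\}=O(h^{-\mathcal H(\alpha)-\varepsilon}),\qquad \bar q\le\alpha\le q_+.\tag{1.2}$$
She also treats surfaces of variable negative curvature. For general Anosov manifolds, see [No], where the bound involves $\Lambda$. Under further hypotheses, spectral gaps improve (1.2) for $\alpha$ near $q_+$ [Sc2, No, DJN].

### New results

**Theorem 1.** Let $0<c<1/(2\chi\sigma^2)$. There are $C,w_0,h_0>0$ such that
$$\#\{j:x_j\in I,\ |y_j|\ge w\}\le C\,|I|\,h^{1-d}e^{-cw^2L}$$
for all $h<h_0$, all $0\le w\le w_0$, and all intervals $I\subset[-C_0,C_0]$ with $|I|\ge L^{-1/2}$.

Compared with (1.1), the factor $w^{-2}$ and the condition $w^2L\to\infty$ are gone, the window may shrink, and $\chi$ replaces $\Lambda$. The last change is strict on every surface of nonconstant negative curvature. There $\chi=h_{KS}(\mu)<h_{\rm top}\le\Lambda$, by Pesin's formula, Katok's theorem [Ka] and Ruelle's inequality.

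Let $\mathcal N=d(2\pi)^{-d}\operatorname{Vol}\{|\xi|\le1\}\,h^{1-d}$ be the Weyl density. Let $\mathcal G$ be a centred Gaussian of variance $\chi\sigma^2$.

**Theorem 2.** Let $I=I_h\subset[-C_0,C_0]$ be intervals with $|I|\sqrt L\to\infty$. For every convex $\Phi:\mathbb R\to[0,\infty)$ of at most exponential growth,
$$\limsup_{h\to0}\frac1{|I|\mathcal N}\sum_{x_j\in I}\Phi(\sqrt L\,y_j)\le\mathbb E\,\Phi(\mathcal G).$$

**Theorem 3.** Suppose that $M$ has curvature $-1$ and $\bar q<\alpha\le q_+$. For every $\varepsilon>0$,
$$\#\{j:\operatorname{Im}\zeta_j\ge\alpha\}=O(h^{-\mathcal H^*(\alpha)-\varepsilon}),$$
where
$$\mathcal H^*(\alpha)=\max_{\alpha\le\beta\le q_+}\min\big\{\mathcal H(\beta),\ 2\mathcal H(\beta)-(d-1)+2(\beta-\alpha)\big\}<\mathcal H(\alpha).$$

The inequality is strict because the first entry is below $\mathcal H(\alpha)$ for $\beta>\alpha$, and the second is below it for $\beta=\alpha$. So the exponent in (1.2) is not sharp at any $\alpha>\bar q$. Deviations below $\bar q$ follow by applying the theorem to $\mathcal P_h(\bar\omega)^*$, which replaces $q$ by $-q$.

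**Corollary 4.** Let $\tau_n$ be the damped wave eigenvalues, $\bar a$ the mean of $a$, and $N(\lambda)=\#\{n:0\le\operatorname{Re}\tau_n\le\lambda\}$. For $0<c<1/(2\chi\sigma^2)$ there are $C,w_0>0$ such that
$$\#\{n:0\le\operatorname{Re}\tau_n\le\lambda,\ |\operatorname{Im}\tau_n+\bar a|\ge w\}\le C\lambda^{d-cw^2}\qquad(\lambda\ge2,\ 0\le w\le w_0).$$
For $\Phi$ as in Theorem 2,
$$\limsup_{\lambda\to\infty}\frac1{N(\lambda)}\sum_{0\le\operatorname{Re}\tau_n\le\lambda}\Phi\big(\sqrt{\log\lambda}\,(\operatorname{Im}\tau_n+\bar a)\big)\le\mathbb E\,\Phi(\mathcal G).$$
In particular, the mean of $|\operatorname{Im}\tau_n+\bar a|^2$ is at most $(\chi\sigma^2+o(1))/\log\lambda$.

All of these are upper bounds. I do not prove that $\mathcal G$ is the limiting law.

### Methods and credit

Averaging by conjugation comes from [Sj], and its use up to the Ehrenfest time from [An]. Orbit-dependent Ehrenfest times appear, for surfaces, in [Ri, An]. We replace the determinants and Jensen's formula of [Sj, An, Go] by an identity for Schur vectors and the Golden–Thompson inequality. Bounding eigenvalue sums through the real part of an operator is in the spirit of [FLLS].

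Theorem 3 uses singular values of the propagator, as in [Sc1], and hyperbolic dispersion, as in [AN, No]. It is an analogue of the improved fractal Weyl bounds for resonances of Naud [Na] and Dyatlov [Dy]; see also [Cu]. The use of a Hilbert–Schmidt norm follows [Dy].

## 2. Preliminaries

Operator errors are in $L^2$ operator norm unless stated otherwise. We write $\operatorname{Re}B=(B+B^*)/2$ and $\operatorname{Im}B=(B-B^*)/2i$.

### Semiclassical calculus

Let $P_0=h^2(-\Delta-(d-1)^2/4)$. Fix a smooth increasing function $\mathsf p$ with $\mathsf p(s)=\sqrt s$ on $[1/4,4]$ and $\mathsf p(s)=s$ for $|s|\ge5$. Put
$$D=\mathsf p(P_0),\qquad H_0=(D-1)/h,\qquad p=\mathsf p(|\xi|^2).$$
On $\mathcal U=\{1/2<|\xi|<2\}$, the Hamiltonian flow of $p$ is the homogeneous extension of $\varphi^t$.

For $0\le\delta<1/2$, let $S_\delta$ consist of symbols that are constant outside a fixed compact set and satisfy $\partial^\alpha b=O(h^{-\delta|\alpha|})$. Let $\Psi_\delta$ be the corresponding operator class. We use a quantization for which real symbols give self-adjoint operators. Besides the composition and boundedness theorems, we use the following standard facts [Zw, DG, HR]. In both, $1+hH$ is self-adjoint with principal symbol $p$.

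* **Commutators.** $[\Psi_\delta,\Psi_\delta]\subset h^{1-2\delta}\Psi_\delta$, and $i[H,\operatorname{Op}(b)]-\operatorname{Op}(\{p,b\})\in h^{1-2\delta}\Psi_\delta$ for $b\in S_\delta$.
* **Egorov's theorem.** Let $B\in\Psi_{\delta_0}$ be microlocalized in $\mathcal U$, and let $\delta_0+\gamma\Lambda<\delta<1/2$. Then $e^{itH}Be^{-itH}\in\Psi_\delta$ uniformly for $|t|\le\gamma L$. Its principal symbol and microsupport are transported by the flow.

**Lemma 5.** (a) Let $A\in\Psi_\delta$ be self-adjoint with real principal symbol $\mathsf a$. Then $F(A)=\operatorname{Op}(F(\mathsf a))+O(h^{1-2\delta})$, uniformly for $F$ in bounded subsets of $C^\infty(\mathbb R)$.

(b) If $G\in L\Psi_\delta$ and $B\in\Psi_\delta$, then $e^{sG}Be^{-sG}=B+O(Lh^{1-2\delta})$ for $|s|\le1$.

*Proof.* (a) The composition theorem gives $\partial_t\big(e^{-itA}\operatorname{Op}(e^{it\mathsf a})\big)=O(\langle t\rangle^kh^{1-2\delta})$ for some $k$. Integrate in $t$, cut $F$ off outside a large interval, and use Fourier inversion.

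(b) We have $\|\operatorname{ad}_G^kB\|\le C_k(Lh^{1-2\delta})^k$ and $\|e^{sG}\|\le h^{-C}$. Apply Taylor's formula in $s$ to a sufficiently high fixed order. ∎

### A uniform deviation bound

**Lemma 6.** Let $f\in C^\infty(S^*M;\mathbb R)$ have mean $\bar f$ and asymptotic variance $\sigma_f^2$. For $0<c<1/(2\sigma_f^2)$ there are $C,w_*>0$ such that
$$\mu\{|\langle f\rangle_T-\bar f|\ge w\}\le Ce^{-cTw^2}\qquad(T\ge1,\ 0\le w\le w_*).$$

*Proof.* Assume $\bar f=0$. Put $f_T=\int_0^Tf\circ\varphi^t\,dt$ and $\mathcal Z_T(\beta)=\int e^{\beta f_T}d\mu$. The limit $\Pr(\beta)=\lim T^{-1}\log\mathcal Z_T(\beta)$ is the pressure of $\beta f$ minus the infinitesimal unstable Jacobian. It is analytic, and $\Pr(\beta)=\sigma_f^2\beta^2/2+O(\beta^3)$ [Ki, Wa]. We claim that
$$\mathcal Z_T(\beta)\le Ce^{T\Pr(\beta)}\qquad(T\ge1,\ |\beta|\le1).\tag{2.1}$$

By the volume lemma [BR] and bounded distortion, the integral of $e^{\beta f_T}$ over a Bowen ball of length $T$, centre $\rho$ and fixed small radius is comparable to $e^{\beta f_T(\rho)}/J^u_T(\rho)$. Here $J_T^u$ is the unstable Jacobian, and the constants are uniform in $T$, $\rho$ and $|\beta|\le1$. So if $E_T$ is a maximal $(T,r)$-separated set, with $r$ small, then $\mathcal Z_T\le C\sum_{E_T}e^{\beta f_T}/J_T^u$.

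The flow is mixing, so it has the specification property [KH, §18.3]. Hence there is a fixed $t_1$ such that, for each $k$-tuple in $E_T^k$, some orbit follows the $k$ segments within $r/4$, with gaps of length $t_1$. The Bowen balls of radius $r/4$ around these orbits are disjoint. Bounded distortion then gives $\mathcal Z_{k(T+t_1)}\ge C^{-k}\mathcal Z_T^k$. Letting $k\to\infty$ proves (2.1).

Markov's inequality with $\beta=\pm2cw$ now bounds the measure by $C\exp\big(-T(2cw^2-2\sigma_f^2c^2w^2-O(w^3))\big)$. This suffices, since $2\sigma_f^2c<1$. ∎

## 3. Reduction to a linear problem

We need a matrix bound of the type found in [Kah].

**Lemma 7.** If $Z$ acts on an $n$-dimensional Hilbert space and has eigenvalues $\zeta_j$, then $\|Z\|\le\max|\zeta_j|+2\lceil\log_2n\rceil\,\|\operatorname{Im}Z\|$.

*Proof.* Make $Z$ upper triangular in an orthonormal basis. Its strictly upper triangular part equals that of $2i\operatorname{Im}Z$. By dyadic subdivision, this part is a sum of $\lceil\log_2n\rceil$ matrices, each a direct sum of submatrices of $2i\operatorname{Im}Z$. ∎

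**Proposition 8.** Fix $N\ge1$. There is $W\in\Psi_0$, microlocalized in $\mathcal U$, such that $\operatorname{Re}W$ has principal symbol $q$ on $S^*M$ and the following holds for small $h$.

Let $\zeta_1,\dots,\zeta_n$ be any sublist of the eigenvalues with $n\le h^{-d}$. Then there are an operator $R=O(h^N)$ and an $n$-dimensional space $\mathcal E\subset H^2(M)$, invariant under
$$K=H_0+iW+R,$$
on which $K$ has eigenvalues $\zeta_1,\dots,\zeta_n$. The bounds are uniform in the sublist, and the principal symbol of $W$ does not depend on $N$.

*Proof. Step 1: removing the dependence on $\omega$ up to $O(h^N)$.* For $\omega$ near $1$, the function $e_\omega(s)=(s-\omega^2)/(\mathsf p(s)-\omega)$ is an elliptic symbol of order zero, equal to $\sqrt s+\omega$ near $s=1$. Therefore
$$e_\omega(P_0)^{-1}\mathcal P_h(\omega)=D-\omega+ihB_1(\omega),$$
where $B_1$ has order one. The principal symbol of $B_1(1)$ has real part $q$ on $S^*M$.

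Suppose we have reached $D-\omega+ihW_{k-1}+ih^kB_k(\omega)$, starting from $W_0=0$. Let $b_\omega$ be the symbol of $B_k(\omega)$. Put $b^\flat(\rho)=f(p(\rho))\,b_{p(\rho)}(\rho)$, where $f$ is a cutoff with small support that equals $1$ near $1$. For $\omega$ in a smaller disc, $(b_\omega-b^\flat)/(p-\omega)$ is a holomorphic family of symbols of order $-1$. If $C_k(\omega)$ is its quantization, then
$$B_k(\omega)=\operatorname{Op}(b^\flat)+C_k(\omega)(D-\omega)+hB'(\omega),$$
with $B'$ of order zero. Left multiplication by the invertible family $1-ih^kC_k(\omega)$ gives the next stage, with $W_k=W_{k-1}+h^{k-1}\operatorname{Op}(b^\flat)$ and $B_{k+1}$ of order zero.

These operations preserve eigenvalues and multiplicities. After $N$ steps and division by $h$, we obtain
$$\mathcal F(\zeta)=H_0+iW-\zeta+\sum_{k\ge0}R_k(\zeta/\varrho)^k,\qquad\sum_k\|R_k\|=O(h^N).$$
Here $\varrho=r_1/h$ for a small fixed $r_1>0$, and the last bound is Cauchy's estimate.

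*Step 2: linearization.* Let $S$ be the backward shift on $\ell^2(\mathbb N_0)$, and put $k_\zeta=((\zeta/\varrho)^m)_{m\ge0}$. On $L^2(M)\otimes\ell^2$ define
$$\mathbf K=(H_0+iW)\otimes1+\sum_kR_k\otimes S^k.$$
For $u\in H^2(M)$,
$$(\mathbf K-\zeta)(u\otimes k_\zeta)=\mathcal F(\zeta)u\otimes k_\zeta,\qquad(\varrho S-\zeta)k_\zeta=0.$$

At an eigenvalue $\zeta_*$ of multiplicity $m$ there is a canonical system of root functions [GS]. These are holomorphic functions $u_i(\zeta)$, with the $u_i(\zeta_*)$ linearly independent, such that $\mathcal F(\zeta)u_i(\zeta)=O((\zeta-\zeta_*)^{m_i})$ and $\sum m_i=m$. The first $m_i$ Taylor coefficients of $u_i(\zeta)\otimes k_\zeta$ form a Jordan chain for both $\mathbf K$ and $1\otimes\varrho S$. These chains are linearly independent because their eigenvectors are.

Shortening the chains if necessary, we get an $n$-dimensional invariant space $\mathbf E$ on which $\mathbf K=1\otimes\varrho S=:Z$ has the prescribed eigenvalues. Since $H_0$ is symmetric, $\operatorname{Im}Z=O(1)$. Lemma 7 gives $\|Z\|\le CL$, so $1\otimes S=O(hL)$ on $\mathbf E$.

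Let $\pi_0v$ be the zeroth component of $v\in\mathbf E$. Then
$$\|\pi_0v\|^2=\|v\|^2-\|(1\otimes S)v\|^2\ge\tfrac12\|v\|^2,\qquad \pi_0Z=(H_0+iW)\pi_0+O(h^N).$$
Take $\mathcal E=\pi_0\mathbf E$. Define $R=\pi_0Z\pi_0^{-1}-(H_0+iW)$ on $\mathcal E$, and $R=0$ on $\mathcal E^\perp$. ∎

In Sections 4–6 we write $H=H_0-\operatorname{Im}W$. This operator is self-adjoint, and $K=H+i\operatorname{Re}W+R$.

## 4. Averaging up to the Ehrenfest time of typical orbits

**Proposition 9.** Let $\chi'>\chi$ and $T=L/\chi'$. There are $\delta<1/2$, $\eta>0$ and a self-adjoint $G\in L\Psi_\delta$ such that, for $N$ large enough,
$$e^{-G}Ke^G-i\bar q=H+iA+O(h^\eta).\tag{4.1}$$
Here $A\in\Psi_\delta$ is self-adjoint and independent of the sublist. Its principal symbol $\mathsf a$ equals $\langle q\rangle_T-\bar q$ on $S^*M$ outside a set of measure $O(h^\eta)$.

*Proof.* We first bound derivatives of the flow along each orbit. In the Sasaki metric, symplecticity gives $\|(d\varphi^t)^{-1}\|=\|d\varphi^t\|\ge1$. Choose $m$ large and a smooth function $\psi>m^{-1}\log\|d\varphi^m\|$ with mean $\bar\psi<\chi'$. Put $\ell_t=|\int_0^t\psi\circ\varphi^s\,ds|$.

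Split an orbit into blocks of length $m$ and average over the starting point of the first block. This gives $\|d\varphi^t(\rho)\|\le Ce^{\ell_t(\rho)}$ for all $t\in\mathbb R$. More generally, for smooth $f$,
$$|\nabla^k(f\circ\varphi^t)(\rho)|\le C_{k,f}\,e^{k\ell_t(\rho)}.\tag{4.2}$$
To see this, let $J_k(n)$ be the $k$-th derivative of $\varphi^n$ at $\rho$, in charts from a finite atlas. For $k\ge2$, the chain rule and induction on $k$ give $J_k(n+1)=d\varphi^1J_k(n)+O(e^{k\ell_n})$. Since $\min\psi>0$,
$$|J_k(n)|\le C\sum_{l<n}e^{\ell_n-\ell_l}e^{k\ell_l}\le C'e^{k\ell_n}.$$
Negative and noninteger times are treated in the same way.

Choose $\bar\psi/(2\chi')<\delta_1<\delta<1/2$. Let $\kappa$ be smooth, equal to $1$ on $(-\infty,\delta_1]$ and to $0$ on $[\delta,\infty)$. Define
$$\Xi=\kappa(\ell_{T/2}/L)\,\kappa(\ell_{-T/2}/L),\qquad g_T=\int_{-T/2}^{T/2}\Big(\frac tT-\frac{\operatorname{sgn}t}2\Big)q\circ\varphi^t\,dt,\qquad g=\Xi g_T.$$
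Integration by parts gives $Xg_T=q-\langle q\rangle_T$.

On $\operatorname{supp}\Xi$ we have $\ell_t\le\delta L$ for all $|t|\le T/2$. By (4.2), the functions
$$\ell_{\pm T/2}/L,\qquad X\ell_{\pm T/2}=\pm(\psi\circ\varphi^{\pm T/2}-\psi),\qquad g_T/L,\qquad\langle q\rangle_T$$
satisfy the $S_\delta$ estimates there. Hence $g/L$ and
$$Xg=\Xi\,(q-\langle q\rangle_T)+(g_T/L)(L\,X\Xi)$$
satisfy them on all of $S^*M$.

On the open set $\{\ell_{\pm T/2}<\delta_1L\}$ we have $q-Xg=\langle q\rangle_T$. Since $2\delta_1\chi'>\bar\psi$, Lemma 6 applied to $\psi$ shows that the complement of this set has measure $O(h^\eta)$ for some $\eta>0$.

Extend $g$ homogeneously of degree zero, and multiply it by a cutoff in $|\xi|$ that is supported in $(1/2,2)$ and equals $1$ near $1$. Put $G=\operatorname{Op}(g)$. Since $G$ is smoothing, $e^{\pm G}$ preserves $H^2(M)$. The commutator formula and Lemma 5(b) give
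$$e^{-G}He^G=H+\int_0^1e^{-sG}[H,G]e^{sG}ds=H-i\operatorname{Op}(\{p,g\})+O(Lh^{1-2\delta}).$$
Conjugation changes $\operatorname{Re}W$ by $O(Lh^{1-2\delta})$. It turns $R$ into $O(h^{N-C})$, with $C$ independent of $N$. So (4.1) holds with $A=\operatorname{Re}W-\operatorname{Op}(\{p,g\})-\bar q$, after decreasing $\eta$. ∎

## 5. A trace formula in short windows

Fix $c>0$ and put $f_E(x)=e^{-cL(x-E)^2/2}$.

**Lemma 10.** There is $\eta>0$ with the following property. If each derivative of $F=F_h\in C^\infty(\mathbb R)$, including $F$ itself, is $O(h^{-\eta})$ on bounded sets, then uniformly for $|E|\le2L^2$,
$$\operatorname{Tr}\big(F(A)f_E(H)\big)=\sqrt{\frac{2\pi}{cL}}\;\mathcal N\int_{S^*M}F(\mathsf a)\,d\mu+O(h^{1-d+\eta}).$$

*Proof.* It suffices to prove the corresponding formula for $\operatorname{Tr}(Bf_E(H))$, with $B=\operatorname{Op}(b)$ and $b$ in a bounded subset of $S_\delta$. The lemma then follows from Lemma 5(a), after halving $\eta$. We may assume $\delta\ge1/4$.

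The sharp Weyl law for $\Delta$ and the min-max principle give $\operatorname{rank}1_{[m,m+1)}(H)\le Ch^{1-d}\langle m\rangle^d$. Hence
$$\|f(H)\|_{\rm tr}\le Ch^{1-d}\sup_x\langle x\rangle^{d+2}|f(x)|.\tag{5.1}$$
In particular, we may assume that $B$ is microlocalized in a small neighbourhood of $S^*M$.

We use the usual short-time formula; compare [An, (5.1)]. For small fixed $t_0$, for $\gamma$ in a bounded subset of $C_c^\infty(-t_0,t_0)$, and for $|E|\le h^{-1/4}$,
$$\operatorname{Tr}\Big(B\int\gamma(t)e^{it(E-H)}dt\Big)=2\pi\gamma(0)\,\mathcal N\int b\,d\mu+O(h^{2-d-2\delta}).\tag{5.2}$$
Indeed, the short-time parametrix writes this trace as an oscillatory integral with phase $t(1-\tilde p(t,x,\xi))$, where $\tilde p(0,\cdot)=p$. The amplitude, including the factor $e^{itE}$, satisfies the $S_\delta$ estimates. Stationary phase in $(t,\tilde p)$ gives (5.2).

Now $f_E(x)=\int\gamma(t)e^{it(E-x)}dt$ with $\gamma(t)=(2\pi cL)^{-1/2}e^{-t^2/(2cL)}$. Fix a small $\varepsilon>0$. Using cutoffs with bounded derivatives, split $\gamma=\gamma_0+\gamma_1+\gamma_2$, with supports in
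$$|t|<t_0,\qquad t_0/2\le|t|\le\varepsilon L,\qquad|t|\ge\varepsilon L-1.$$
By (5.2), $\gamma_0$ gives the main term. Every Schwartz seminorm of $\gamma_2$ is $O(h^{\varepsilon^2/(4c)})$, so (5.1) bounds its contribution. It remains to treat $\gamma_1$. Each Schwartz seminorm of the corresponding multiplier $f^{(1)}$ is bounded by a power of $L$.

Let $\mathcal O$ be the cone over the closed orbits of length at most $\varepsilon L+1$. There are at most $Ce^{C\varepsilon L}$ such orbits. Put $r=h^{1/10}$, and split $b=b_1+b_2$ in $S_\delta$, with $b_1$ supported within $2r$ of $\mathcal O$ and $b_2$ supported at distance at least $r$ from $\mathcal O$.

For small $\varepsilon$ we have $\int|b_1|^2d\mu\le CLe^{C\varepsilon L}r^{2d-2}\le h^{1/10}$. Apply (5.2) to $\operatorname{Op}(b_1)^*\operatorname{Op}(b_1)$, with a multiplier that majorizes $1_{[m,m+1)}$. This gives
$$\|\operatorname{Op}(b_1)1_{[m,m+1)}(H)\|_{HS}^2\le Ch^{1-d}(h^{1/10}+h^{1-2\delta})\qquad(|m|\le h^{-1/4}).$$
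Use Cauchy–Schwarz in each of these unit windows, and (5.1) outside them. It follows that $\operatorname{Tr}(\operatorname{Op}(b_1)f^{(1)}(H))=O(h^{1-d+\eta})$ for some $\eta>0$.

By the Anosov closing lemma [KH], $\operatorname{dist}(\varphi^t\rho,\rho)\ge r/C$ for $\rho\in\operatorname{supp}b_2$ and $t\in\operatorname{supp}\gamma_1$. Split $b_2$ into polynomially many pieces supported in balls of radius $h^{1/5}$. For small $\varepsilon$ we have $h^{1/5}e^{C\varepsilon L}\ll r$, so each doubled ball is disjoint from its image under $\varphi^t$.

Let $\tilde B$ be a microlocal cutoff to the doubled ball, equal to the identity near the original ball. Egorov's theorem gives $\tilde Be^{-itH}\tilde B=O(h^\infty)$. By cyclicity of the trace, each piece of $b_2$ contributes $O(h^\infty)$. ∎

## 6. Proofs of Theorems 1 and 2

Take $\chi'>\chi$ and $0<c<c'<1/(2\chi'\sigma^2)$. For Theorem 1, we choose $\chi'$ close enough to $\chi$ to allow the given $c$. Let $\eta$ be valid in both Proposition 9 and Lemma 10.

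### An identity for Schur vectors

Take a sublist of $n\le h^{-d}$ eigenvalues. The operator $K'=e^{-G}Ke^G-i\bar q$ preserves $e^{-G}\mathcal E$ and has eigenvalues $x_j+iy_j$ there. Choose an orthonormal basis $e_1,\dots,e_n$ of this space in which $K'$ is triangular. By (4.1) and Lemma 7,
$$\|He_j\|\le CL,\qquad\langle Ae_j,e_j\rangle=y_j+O(h^\eta).\tag{6.1}$$
For bounded real $E$, triangularity gives
$$(x_j-E+iy_j)^2=\langle(K'-E)^2e_j,e_j\rangle=\langle(K'-E)e_j,(K'^*-E)e_j\rangle.$$
Taking real parts and using (4.1), we obtain
$$\|(H-E)e_j\|^2-\|Ae_j\|^2=(x_j-E)^2-y_j^2+O(Lh^\eta).\tag{6.2}$$

### Two trace bounds

By Lemma 6 and Proposition 9, we can fix $w_1>0$ so small that $5cw_1^2<\eta$ and
$$\mu\{|\mathsf a|\ge w\}\le Ce^{-c'Lw^2}\qquad(0\le w\le2w_1).\tag{6.3}$$
Write $u^2=\theta_1(u)+\theta_2(u)$ with $\theta_1,\theta_2$ smooth and nonnegative, $\theta_1\le4w_1^2$, and $\theta_2=0$ on $[-w_1,w_1]$. Put
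$$Y_E=\theta_1(A)-\tfrac12(H-E)^2.$$
If $|x_j-E|\le L^{-1/2}$, then (6.2) implies
$$\tfrac12\big(\|Ae_j\|^2+y_j^2\big)\le\langle Y_Ee_j,e_j\rangle+\langle\theta_2(A)e_j,e_j\rangle+L^{-1},\tag{6.4}$$
where $Y_E$ is understood as a quadratic form.

By (6.3),
$$\int e^{cL\theta_1(\mathsf a)}d\mu\le1+C\int_0^{2w_1}Lw\,e^{-(c'-c)Lw^2}dw\le C'.$$
The function $F=e^{cL\theta_1}$ is admissible in Lemma 10. We apply Jensen's inequality for spectral measures, and then the Golden–Thompson inequality $\operatorname{Tr}e^{B+B'}\le\operatorname{Tr}(e^Be^{B'})$ [Si]. This gives
$$\sum_je^{cL\langle Y_Ee_j,e_j\rangle}\le\operatorname{Tr}e^{cLY_E}\le\operatorname{Tr}\big(e^{cL\theta_1(A)}f_E(H)\big)\le CL^{-1/2}h^{1-d}.\tag{6.5}$$

Next, $1_{[-L^2,L^2]}$ is bounded by a constant times a sum of $O(L^3)$ functions $f_E$. Lemma 10 and (6.3) therefore give $\operatorname{Tr}(\theta_2(A)1_{|H|\le L^2})\le h^{1-d+cw_1^2}$ for small $h$. By (6.1), $\|1_{|H|>L^2}e_j\|\le C/L$. Hence
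$$\sum_j\langle\theta_2(A)e_j,e_j\rangle\le2h^{1-d+cw_1^2}+CnL^{-2}.\tag{6.6}$$

### Proof of Theorem 1

Put $w_0=w_1/2$ and let $0\le w\le w_0$. Take any sublist of $n\le h^{-d}$ eigenvalues with $|x_j-E|\le L^{-1/2}$ and $|y_j|\ge w$. We claim that
$$n\le CL^{-1/2}h^{1-d}e^{-cLw^2}.\tag{6.7}$$
This is clear if $n\le L^2h^{1-d+cw_1^2}$. Otherwise the right side of (6.6) is $O(nL^{-2})$. By (6.1), $\|Ae_j\|^2\ge y_j^2-O(h^\eta)$. So (6.4) gives
$$\frac1n\sum_j\langle Y_Ee_j,e_j\rangle\ge w^2-\frac2L.$$
By convexity of the exponential, the left side of (6.5) is at least $ne^{cLw^2-2c}$. This proves (6.7).

The right side of (6.7) is $o(h^{-d})$, so the full list of such eigenvalues also satisfies (6.7). Covering $I$ by $O(|I|\sqrt L)$ windows finishes the proof. ∎

### Proof of Theorem 2

Take all eigenvalues with $x_j\in I$. By Theorem 1 their number is $n=O(|I|\mathcal N)$. Split $I$ into $O(|I|\sqrt L)$ intervals of length at most $L^{-1/2}$. In each one, apply (6.4) and (6.5) with $E$ its centre, and use $u\le e^u$. Summing and using (6.6), we get
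$$\sum_j\|Ae_j\|^2\le C|I|\mathcal N/L.\tag{6.8}$$
By (6.2) with $E=x_j$, the same bound holds for $\sum_j\|(H-x_j)e_j\|^2$.

Choose $r=r(h)$ with $r\sqrt L\to\infty$ and $r=o(|I|)$. Let $I_r$ be the $r$-neighbourhood of $I$, and put $\Pi=1_{I_r}(H)$. Then
$$\sum_j\|(1-\Pi)e_j\|^2\le\frac{C|I|\mathcal N}{Lr^2}=o(|I|\mathcal N).$$
For $0\le\phi\in C_c^\infty(\mathbb R)$, Cauchy–Schwarz now gives
$$\sum_j\langle\phi(\sqrt LA)e_j,e_j\rangle\le\operatorname{Tr}\big(\phi(\sqrt LA)\Pi\big)+o(|I|\mathcal N).$$
We have $1_{I_r}\le(1+o(1))\sqrt{cL/2\pi}\int_{I_{2r}}f_E\,dE$. By Proposition 9 and Ratner's central limit theorem [Ra], $\sqrt L\,\mathsf a$ converges in law under $\mu$ to a centred Gaussian $\mathcal G'$ of variance $\chi'\sigma^2$. Lemma 10 therefore yields
$$\limsup_{h\to0}\frac1{|I|\mathcal N}\sum_j\langle\phi(\sqrt LA)e_j,e_j\rangle\le\mathbb E\,\phi(\mathcal G').\tag{6.9}$$

Suppose first that $\Phi$ is Lipschitz. By (6.1) and Jensen's inequality,
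$$\Phi(\sqrt Ly_j)\le\langle\Phi(\sqrt LA)e_j,e_j\rangle+o(1),$$
uniformly in $j$. Given $\varepsilon>0$, choose $\phi$ as above with $\Phi(u)-\varepsilon u^2\le\phi(u)\le\Phi(u)+\varepsilon$. Then (6.8) and (6.9) bound the limsup in the theorem by $\mathbb E\Phi(\mathcal G')+C\varepsilon$. Let $\varepsilon\to0$, and then $\chi'\downarrow\chi$.

A general $\Phi$ agrees on $[-k,k]$ with a nonnegative Lipschitz convex minorant. Since $|y_j|\le C_1$, Theorem 1 gives some $c_1>0$ such that
$$\#\{j:x_j\in I,\ \sqrt L|y_j|\ge u\}\le C|I|\mathcal Ne^{-c_1u^2}\qquad\text{for all }u\ge0.$$
So the normalized contribution of the terms with $\sqrt L|y_j|>k$ tends to zero as $k\to\infty$, uniformly in $h$. ∎

### Proof of Corollary 4

Apply the theorems with $h=1/k$ and $I=[0,1)$, and sum over integers $k\le\lambda$. Bounded frequencies contribute finitely many eigenvalues. This gives the first bound.

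For the second, use the Weyl law $N(\lambda)\sim(2\pi)^{-d}\operatorname{Vol}\{|\xi|\le1\}\lambda^d$ [Sj]. The terms with $k\le\lambda^{1-\varepsilon}$ contribute $O(\lambda^{d(1-\varepsilon)}e^{C\sqrt{\log\lambda}})=o(\lambda^d)$. For the others, apply Theorem 2 to $\max\{\Phi(u),\Phi(u/\sqrt{1-\varepsilon})\}$. By convexity, this function majorizes $\Phi(u\sqrt{\log\lambda/\log k})$. Finally let $\varepsilon\to0$. ∎

## 7. Proof of Theorem 3

Let $M=\Gamma\backslash\mathbb H^d$. Suppose that, along a sequence $h\to0$, we have $n$ eigenvalues with $\operatorname{Im}\zeta_j\ge\alpha$, where $1\le n\le h^{-d}$ and $\log n/L\to\kappa$. It suffices to prove that $\kappa\le\mathcal H^*(\alpha)$.

Fix a small $\varepsilon>0$ and a large $N$, and take $K$ and $\mathcal E$ from Proposition 8. Constants $C$ appearing in exponents of $h$, or multiplying $\varepsilon$, are independent of $\varepsilon$ and $N$. In this section we put
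$$T=(1-4\varepsilon)L,\quad U(t)=e^{-itH_0},\quad W(t)=U(-t)WU(t),\quad A=\frac1T\int_{-T/2}^{T/2}\operatorname{Re}W(t)\,dt.$$
Since $\Lambda=1$, Egorov's theorem puts $A$, and $W(t)$ for $|t|\le T/2$, in $\Psi_{1/2-\varepsilon}$. The principal symbol $\mathsf a$ of $A$ equals $\langle q\rangle_T$ on $S^*M$.

### Step 1: factoring the propagator

We claim that
$$e^{-iTK}=U(T/2)\,e^{TA/2}\,\mathcal C\,e^{TA/2}\,U(T/2),\qquad\|\mathcal C\|\le2.\tag{7.1}$$
Put $G(t)=TA/2-\int_{-T/2}^t\operatorname{Re}W(s)\,ds$, so that $G(\mp T/2)=\pm TA/2$. Duhamel's formula and Lemma 5(b) give $\partial_te^{G(t)}=(G'(t)+O(h^\varepsilon))e^{G(t)}$. Hence $v(t)=e^{G(t)}U(-t)e^{-itK}u$ satisfies
$$v'=\big(i\operatorname{Im}W(t)+O(h^\varepsilon)\big)v.$$
It follows that $\|v(T/2)\|\le2\|v(-T/2)\|$, which is (7.1).

### Step 2: energy localization

Suppose that every derivative of $B(t)=U(-t)BU(t)$ is bounded uniformly in $h$. Then
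$$1_{|H_0|\ge r}\,B\,1_{|H_0|\le r/2}=O(r^{-\infty}).\tag{7.2}$$
Indeed, take $\phi$ with $\hat\phi\in C_c^\infty(-1/2,1/2)$ equal to $1$ near $0$. Taylor's formula gives $B=\int\phi(t)B(t/r)\,dt+O(r^{-\infty})$, and the integral vanishes between the two projectors.

The hypothesis holds for $W$, because $\operatorname{ad}_{H_0}^kW\in\Psi_0$. It therefore holds for $A$. By Fourier inversion and Duhamel's formula, it also holds for $\theta(A)$ with $\theta\in C_c^\infty(\mathbb R)$.

Let $m(r)$ be the norm of $1_{|H_0|\ge r}$ restricted to $\mathcal E$. Lemma 7 gives $\|K|_{\mathcal E}\|\le CL$. Writing $H_0=K-iW-R$ and using (7.2), we get
$$r\,m(r)\le CL\,m(r/2)+O(h^N)\qquad(r\ge h^{-\varepsilon/2}).$$
A fixed number of iterations gives $m(h^{-\varepsilon})=O(h^N)$.

Choose $f$ with $\hat f\in C_c^\infty(-1,1)$ and $f(x)=1+O(|x|^{N/\varepsilon})$ at $0$. Define
$$\mathsf m(s)=e^{-iT(s-1/h)}f\big(h^{2\varepsilon}(s-1/h)\big),\qquad V=\mathsf m(\nu)+\mathsf m(-\nu),$$
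where $\nu=\sqrt{-\Delta-(d-1)^2/4}$. We have $H_0=\nu-1/h$ on the spectral subspace $|H_0|\le1/(2h)$. So $V=O(1)$, and $V=U(T)+O(h^N)$ on $U(-T/2)\mathcal E$. Also $V1_{|H_0|>h^{-3\varepsilon}/2}=O(h^\infty)$ in trace norm.

By (7.1), the operator $\mathcal Ce^{TA/2}U(T)e^{TA/2}$ preserves $e^{-TA/2}U(-T/2)\mathcal E$ and has eigenvalues $e^{-iT\zeta_j}$ there. Let $s_j$ denote singular values. Taking the determinant on this space gives
$$e^{n\alpha T}\le2^n\prod_{j=1}^n\big(s_j(\mathcal M)+O(h^{N-C})\big),\qquad\mathcal M=e^{TA/2}Ve^{TA/2}.\tag{7.3}$$

### Step 3: the kernel of $V$

The kernel of $V$ is $\sum_{\gamma\in\Gamma}k(\operatorname{dist}(x,\gamma y))$, where $k$ is given by the inverse Abel transform (see [APV, §2]). Put
$$\mathsf g(t)=e^{it/h}h^{-2\varepsilon}\hat f\big(h^{-2\varepsilon}(T-t)\big),\qquad\mathcal D=(\sinh t)^{-1}\partial_t.$$
Then $k=c_d\mathcal D^{(d-1)/2}\mathsf g$ for odd $d$, and
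$$k(r)=c_d\int_r^\infty\frac{\mathcal D^{d/2}\mathsf g(t)\,\sinh t}{\sqrt{\cosh t-\cosh r}}\,dt$$
for even $d$. Thus $k(r)=0$ for $r\ge T+1$, and integration by parts gives $k(r)=O(h^\infty)$ for $r\le T-1$. For $|r-T|\le3$,
$$k(r)=e^{ir/h}b(r),\qquad|b^{(j)}(r)|\le C_jh^{-2\varepsilon(j+1)}(he^T)^{-(d-1)/2}=C_jh^{-2\varepsilon(d+j)}.\tag{7.4}$$
For odd $d$ this is immediate. For even $d$, substitute $t=r+s$, so that $\cosh t-\cosh r=2\sinh(r+s/2)\sinh(s/2)$. Then use the bound $|\int_0^\infty e^{is/h}s^{-1/2}v(s)\,ds|\le Ch^{1/2}\|v'\|_{L^1}$ for $v$ of bounded support.

### Step 4: wave packets

Take a finite atlas, a subordinate partition $\sum\vartheta_i^2=1$, and $u_0\in C_c^\infty(\mathbb R^d)$ of $L^2$ norm one. For $\rho=(x_0,\xi_0)$ in the $i$-th chart, define the half-density
$$u_\rho(x)=\vartheta_i(x)\,h^{-d/4}u_0\big((x-x_0)/\sqrt h\big)e^{ix\cdot\xi_0/h}.$$
Plancherel's theorem gives
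$$1=(2\pi h)^{-d}\int\langle\,\cdot\,,u_\rho\rangle u_\rho\,d\rho,\tag{7.5}$$
where the integral includes the sum over charts. Rescaling by $\sqrt h$ at $\rho$ gives, for bounded $\rho$ and every $j$,
$$\|(A-\mathsf a(\rho))^ju_\rho\|\le C_jh^{j\varepsilon},\qquad\|(D-p(\rho))^ju_\rho\|\le C_jh^{j/2}.\tag{7.6}$$

Let $\Pi=1_{|H_0|\le h^{-3\varepsilon}}$ and $\Omega=\{\big||\xi|-1\big|\le h^{(1-\varepsilon)/2}\}$. For $\rho\notin\Omega$, the vectors $\Pi u_\rho$, $Vu_\rho$ and $V^*u_\rho$ are $O((h/\langle\xi_0\rangle)^\infty)$. This follows from (7.6) for bounded $\xi_0$, and from integration by parts for large $\xi_0$.

For $\rho,\rho'\in\Omega$ we claim that
$$\|\Pi u_\rho\|^2=O(h^{1/2-4\varepsilon}),\qquad\langle Vu_{\rho'},u_\rho\rangle=O(h^{d/2-2d\varepsilon}).\tag{7.7}$$

For the first bound, majorize $1_{[-1,1]}$ by a function with compactly supported Fourier transform. This gives
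$$\|\Pi u_\rho\|^2\le Ch^{-3\varepsilon}\int_{|t|\le Ch^{3\varepsilon}}|\langle U(t)u_\rho,u_\rho\rangle|\,dt.$$
The packet $u_\rho$ is microlocalized in a ball of radius $h^{(1-\varepsilon)/2}$. By Egorov's theorem, the integrand is $O(h^\infty)$ for $|t|\ge h^{1/2-\varepsilon}$.

For the second bound, lift both packets to $\mathbb H^d$, with centres $x_0$ and $y_0$. At most $h^{-C}$ elements $\gamma$ contribute. Since $\|u_\rho\|_{L^1}=O(h^{d/4})$, (7.4) shows that each contributes $O(h^{d/2-2d\varepsilon})$.

All derivatives of positive order of the distance function are bounded at distances at least $1$. So nonstationary phase at scale $\sqrt h$ makes the contribution of $\gamma$ equal to $O(h^\infty)$, unless both of the following hold:

* the geodesic from $\gamma y_0$ to $x_0$ has length in $[T-2,T+2]$;
* its initial and final directions are within $O(h^{1/2-\varepsilon})$ of those of $\gamma\rho'$ and $\rho$.

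Since $e^{T/2}h^{1/2-\varepsilon}\le1$, these conditions force the base points of $\gamma\varphi^{T/2}\rho'$ and $\varphi^{-T/2}\rho$ to lie within a bounded distance of each other. As $\Gamma$ is discrete and cocompact, only $O(1)$ elements $\gamma$ qualify. This proves (7.7).

### Step 5: Hilbert–Schmidt and rank bounds

Let $J$ be an interval of length $\varepsilon$, and $J^+$ its closed $2\varepsilon$-neighbourhood. Put
$$\mathcal H_J=\max_{J^+\cap[q_-,q_+]}\mathcal H,\qquad\Omega_J=\{(x,\xi)\in\Omega:\langle q\rangle_T(x,\xi/|\xi|)\in J^+\}.$$
If $J^+$ misses $[q_-,q_+]$, then $\Omega_J$ is empty for small $h$. In that case we set $\mathcal H_J=-\infty$ and read $h^{-\mathcal H_J}$ as $O(h^\infty)$.

Kifer's large deviation theorem [Ki] states that
$$\limsup_{T\to\infty}T^{-1}\log\mu\{\langle q\rangle_T\in J^+\}\le\mathcal H_J-(d-1).$$
Hence $\operatorname{Vol}\Omega_J=O(h^{d-1/2-\mathcal H_J-C\varepsilon})$.

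On $\Omega$ we have $\mathsf a(x,\xi)=\langle q\rangle_T(x,\xi/|\xi|)+O(h^{\varepsilon/2})$. So (7.6) gives $1_J(A)u_\rho=O(h^\infty)$ for $\rho\in\Omega\setminus\Omega_J$. In the two operators below, insert (7.5) next to each spectral projector of $A$. Up to $O(h^\infty)$, only $\Omega_J$ and $\Omega_{J'}$ contribute. The wave packet transform is an isometry, so (7.7) gives
$$\|\Pi1_J(A)\|_{HS}^2\lesssim h^{-d}\,h^{1/2-4\varepsilon}\operatorname{Vol}\Omega_J+h^\infty\lesssim h^{-\mathcal H_J-C\varepsilon},\tag{7.8}$$
$$\|1_J(A)V1_{J'}(A)\|_{HS}^2\lesssim h^{-2d}\,h^{d-4d\varepsilon}\operatorname{Vol}\Omega_J\operatorname{Vol}\Omega_{J'}+h^\infty\lesssim h^{d-1-\mathcal H_J-\mathcal H_{J'}-C\varepsilon}.\tag{7.9}$$

Let $\theta\in C_c^\infty(J)$. By (7.2),
$$\theta(A)V=1_J(A)\Pi\,\theta(A)V+O(h^\infty).$$
By (7.8), we can write $1_J(A)\Pi=B_1+B_2$ with $\|B_2\|\le1/2$ and $\operatorname{rank}B_1=O(h^{-\mathcal H_J-C\varepsilon})$. Inverting $1-B_2$, we conclude that
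$$\theta(A)V\ \text{ is within }O(h^\infty)\text{ of an operator of rank }O(h^{-\mathcal H_J-C\varepsilon}).\tag{7.10}$$
The same argument applies to $\theta(A)V^*$, and hence to $V\theta(A)$.

### Step 6: conclusion

Take a smooth partition of unity $\sum_J\theta_J=1$ on a fixed interval containing the spectrum of $A$, subordinate to finitely many intervals $J$ of length $\varepsilon$. Then $\mathcal M$ is a sum of a fixed number $l$ of terms
$$e^{TA/2}B_{JJ'}e^{TA/2},\qquad B_{JJ'}=\theta_J(A)V\theta_{J'}(A).$$

Put $k=\lceil n/L\rceil$, so that $\log k/L\to\kappa$. The first $l(k-1)\le ln/L$ factors in (7.3) are each at most $h^{-C}$, so their product is at most $e^{O(n)}$. For $N$ large, (7.3) therefore gives
$$s_{l(k-1)+1}(\mathcal M)\gtrsim e^{\alpha T}.$$
By Ky Fan's inequality, the left side is at most the sum of the $k$-th singular values of the $l$ terms. After passing to a subsequence, there is thus a fixed pair $J,J'$ with
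$$s_k(B_{JJ'})\gtrsim e^{T(\alpha-\beta_0)},\qquad\beta_0=\tfrac12(\sup J+\sup J').$$

We compare this with three upper bounds.

1. Since $B_{JJ'}=O(1)$, we have $\beta_0\ge\alpha$.
2. The lower bound is a fixed power of $h$. So (7.10) gives $\kappa\le\min(\mathcal H_J,\mathcal H_{J'})+C\varepsilon$. In particular, $\mathcal H_J$ and $\mathcal H_{J'}$ are finite.
3. Since $k\,s_k(B_{JJ'})^2\le\|B_{JJ'}\|_{HS}^2$, (7.9) gives $\kappa\le\mathcal H_J+\mathcal H_{J'}-(d-1)+2(\beta_0-\alpha)+C\varepsilon$.

Let $\beta\in[q_-,q_+]$ be the midpoint of two points at which $\mathcal H_J$ and $\mathcal H_{J'}$ are attained. Then $|\beta-\beta_0|\le3\varepsilon$, and concavity gives $\mathcal H_J+\mathcal H_{J'}\le2\mathcal H(\beta)$. Thus $\beta\ge\alpha-3\varepsilon$ and
$$\kappa\le\min\big\{\mathcal H(\beta),\ 2\mathcal H(\beta)-(d-1)+2(\beta-\alpha)\big\}+C\varepsilon.$$
Let $\varepsilon\to0$. Continuity of $\mathcal H$ gives $\kappa\le\mathcal H^*(\alpha)$. ∎
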